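\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[centering,hmargin=1.2in,vmargin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\pr}[1]{\mathbb{P}^{#1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sd}{\operatorname{Sd}}

\title[Universality of higher selfdual toric varieties]{Universality of smooth higher order selfdual toric varieties}
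\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dickenstein and Piene raised the problem of characterizing the smooth toric varieties, embedded by a complete linear system, that are projectively equivalent to one of their higher order duals. We show that this class is universal in two senses. Every smooth lattice polytope is a face of the polytope of such a variety. Moreover, there is a single smooth projective toric variety for which no algorithm can decide whether given linear conditions on the polarization and the order admit a selfdual solution.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\K$ be an algebraically closed field of characteristic zero and let $k\ge1$. The \emph{$k$-th dual} $X^{(k)}\subset(\pr{N})^\vee$ of a projective variety $X\subset\pr{N}$, introduced by Piene \cite{Pie83}, is the closure of the set of hyperplanes that contain the $k$-th osculating space at a general point. One calls $X$ \emph{$k$-selfdual} if some linear isomorphism $\pr{N}\to(\pr{N})^\vee$ carries $X$ onto $X^{(k)}$.

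For a finite set $\A\subset\Z^n$, let $X_\A$ be the projective toric variety parameterized by the monomials with exponents in $\A$. A lattice polyhedron is \emph{smooth} if the primitive edge vectors at each vertex form a lattice basis. The smooth toric varieties embedded by complete linear systems are the $X_\A$ with $\A=P\cap\Z^n$ and $P$ a smooth polytope.

\begin{definition}
A smooth polytope $P\subset\R^n$ is \emph{$k$-selfdual} if $X_{P\cap\Z^n}$ is $k$-selfdual. It is \emph{higher selfdual} if this holds for some $k\ge1$.
\end{definition}

For $k=1$ the list is very short: by work of Bourel, Dickenstein and Rittatore \cite{BDR11}, one finds only the plane conic and the Segre varieties $\pr{1}\times\pr{m}$. Higher duals of toric varieties were studied in \cite{DDP14}, and Dickenstein and Piene \cite{DP17} gave a criterion for $X_\A$ to be $k$-selfdual. They observed that a classification is out of reach for arbitrary $\A$, and suggested in \cite[Section~4]{DP17} that it might be feasible in the smooth and complete case. Their examples in that case are Segre--Veronese embeddings of $(\pr{1})^m$ and $\pr{r}\times(\pr{1})^m$, together with one embedding of the del Pezzo surface of degree six.

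We answer this problem in the negative, in two ways. Theorem~\ref{th:face} asserts that \emph{every smooth polytope is a face of a smooth higher selfdual polytope}. A list of the latter would thus exhibit all smooth polarized toric varieties as orbit closures. Theorem~\ref{th:undec} shows that fixing the variety does not help: \emph{on a suitable smooth toric variety, it is undecidable whether a given linear family of pairs $(L,k)$ contains one for which $L$ defines a $k$-selfdual embedding}. Both theorems use varieties of large dimension, and the classification in small dimension, in particular for surfaces, remains open.

Section~\ref{sec:boxes} deals with boxes whose corners have been cut off. Its main result, Theorem~\ref{th:box}, produces selfdual polytopes from polynomials that are determined by their behavior at the vertices of the unit cube. In Section~\ref{sec:grids} we transfer interpolation problems at arbitrary rational points to the vertices of a cube. The two main theorems are proved in Sections~\ref{sec:faces} and~\ref{sec:fixed}.

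\section{Truncated boxes and higher selfduality}\label{sec:boxes}

The aim of this section is the criterion in Theorem~\ref{th:box}. We use multi-index notation throughout, with $|\alpha|=\sum\alpha_i$ and
\[
(x)_\alpha=\prod_i x_i(x_i-1)\cdots(x_i-\alpha_i+1).
\]

\subsection{Selfduality and multiplicities of Laurent polynomials}

Let $V_m(\A)$ be the space of Laurent polynomials with support in $\A$ and multiplicity at least $m$ at $\mathbf 1=(1,\dots,1)$. Thus $V_{k+1}(\A)$ consists of the linear forms vanishing on the $k$-th osculating space of $X_\A$ at $\mathbf 1$; it is the space $\operatorname{Ker}A^{(k)}$ of \cite{DP17}. See \cite{Per00} and \cite{Cav25} for its relation with the Hilbert function of $\A$. The next statement combines Lemma~2.5, Theorem~2.7, Remark~3.2 and Proposition~3.5 of \cite{DP17}.

\begin{prop}[Dickenstein--Piene]\label{prop:DP}
Let $\A$ be a finite set that affinely generates $\Z^n$. If $V_{k+1}(\A)$ is spanned by a single polynomial whose support is all of $\A$, then $X_\A$ is $k$-selfdual. The converse holds if $\A$ is not contained in the union of two parallel hyperplanes.
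\end{prop}

\begin{lemma}\label{lem:product}
If $V_{m_j+1}(\A_j)=0$ for $j=1,\dots,r$, then
\[
V_{m_1+\dots+m_r}(\A_1\times\dots\times\A_r)=V_{m_1}(\A_1)\otimes\dots\otimes V_{m_r}(\A_r).
\]
\end{lemma}

\begin{proof}
Choose a basis of each $V_0(\A_j)$ whose initial forms at $\mathbf 1$ are linearly independent. The products of these elements form a basis with the same property, and multiplicities add. By hypothesis, a product has multiplicity at least $\sum m_j$ only if its $j$-th factor has multiplicity $m_j$ for every $j$.
\end{proof}

\subsection{Truncated boxes}

From now on $n\ge2$.

\begin{definition}
A \emph{corner} is a lattice polyhedron $\Delta\subset\R^n_{\ge0}$ such that $\Delta+\R^n_{\ge0}=\Delta$ and $\R^n_{\ge0}\setminus\Delta$ is bounded. For a polynomial $G$ and a point $s$, let $\supp_sG\subset\N^n$ be the support of $G(s+\eta)$ as a polynomial in $\eta$. We say that $G$ \emph{generates $\Delta$ at $s$} if
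\[
\supp_sG+\N^n=\Delta\cap\Z^n.
\]
\end{definition}

The simplest smooth corners are $\Delta(m)=\{x\in\R^n_{\ge0}:|x|\ge m\}$, for $m\in\N$. A polynomial generates $\Delta(m)$ at $s$ exactly when its initial form at $s$ has degree $m$ and contains every monomial of that degree.

Suppose a corner $\Delta_s$ is given for each $s\in\{0,1\}^n$. For $w\in\Z^n_{>0}$ and $x\in\R^n$, define $x^s$ by $x^s_i=x_i$ if $s_i=0$ and $x^s_i=w_i-x_i$ if $s_i=1$. The associated \emph{truncated box} and its configuration of lattice points are
\[
P_w=\{x\in\R^n: x^s\in\Delta_s\text{ for all }s\}\subset\prod_i[0,w_i],\qquad \A_w=P_w\cap\Z^n.
\]
Fix $C\ge1$ such that $[0,C]^n$ contains all the sets $\R^n_{\ge0}\setminus\Delta_s$, and call $w$ \emph{large} if every $w_i>2C$. In this case $P_w$ agrees near each of its points with a reflected copy of one $\Delta_s$. Hence $P_w$ is smooth if all the $\Delta_s$ are, and each bounded face of each $\Delta_s$ occurs as a face of $P_w$.

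We also attach to the corners the following spaces, which do not depend on $w$:
\[
J_e=\{G\in\K[u_1,\dots,u_n]:\deg G\le e,\ \supp_sG\subset\Delta_s\text{ for all }s\in\{0,1\}^n\}.
\]
Put $u^s_i=u_i$ if $s_i=0$ and $u^s_i=1-u_i$ if $s_i=1$, and expand $G=\sum_\alpha G^s_\alpha\,(u^s)^\alpha$. Then $\supp_sG=\{\alpha:G^s_\alpha\ne0\}$.

\begin{lemma}\label{lem:dict}
Assume $e\le w_i$ for all $i$. The map
\[
G\longmapsto f_G=\prod_i(1-t_i)^{w_i}\cdot G\Bigl(\frac{t_1}{t_1-1},\dots,\frac{t_n}{t_n-1}\Bigr)
\]
is an isomorphism from $J_e$ onto $V_{|w|-e}(\A_w)$. For $0\le x\le w$, the coefficient of $t^x$ in $f_G$ is $(-1)^{|x|}\binom wx\,b_w(x)$, where for every $s\in\{0,1\}^n$
\begin{equation}\label{eq:b}
b_w(x)=\sum_{\alpha\le x^s}G^s_\alpha\,\frac{(x^s)_\alpha}{(w)_\alpha}.
\end{equation}
\end{lemma}

\begin{proof}
Consider all $G$ of degree at most $w_i$ in each $u_i$, and expand them in the classical Bernstein basis:
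\[
G=\sum_{0\le x\le w}b_w(x)\binom wx u^x(1-u)^{w-x}.
\]
Our map sends $u^x(1-u)^{w-x}$ to $(-t)^x$. It is therefore a bijection onto the polynomials supported in the box, with the stated coefficients. The Bernstein coefficients of $u^\alpha$ are $(x)_\alpha/(w)_\alpha$, which gives \eqref{eq:b} for $s=0$. The other cases follow from the symmetries $u_i\mapsto1-u_i$, $x_i\mapsto w_i-x_i$.

The system \eqref{eq:b} is triangular with nonzero diagonal, and $\N^n\setminus\Delta_s$ is closed under decreasing coordinates. So $b_w(x)=0$ for all $x$ with $x^s\notin\Delta_s$ if and only if $\supp_sG\subset\Delta_s$.

Finally, $u^\alpha$ is sent to $(-t)^\alpha(1-t)^{w-\alpha}$, whose initial form at $\mathbf 1$ is $\pm(t-1)^{w-\alpha}$. These initial forms are linearly independent, so $f_G$ has multiplicity $|w|-\deg G$ at $\mathbf 1$.
\end{proof}

\subsection{A criterion for higher selfduality}

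To apply Proposition~\ref{prop:DP} we must exclude accidental zeros among the many numbers $b_w(x)$. This can be done by an arithmetic choice of the side lengths.

\begin{thm}\label{th:box}
Let the corners $\Delta_s$ be smooth and let $e\ge1$. Assume that $J_e$ is spanned by a polynomial $G\in\Q[u]$ which generates $\Delta_s$ at every $s\in\{0,1\}^n$ and contains the monomials $u_1^e,\dots,u_n^e$. Then, for a Zariski dense set of large $w$, the polytope $P_w$ is smooth and $V_{|w|-e}(\A_w)$ is spanned by a polynomial with support $\A_w$. In particular, $P_w$ is $(|w|-e-1)$-selfdual.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:dict} and Proposition~\ref{prop:DP}, we only need to arrange that $b_w(x)\ne0$ for all $x\in\A_w$.

Take $w_i=p_i+e-1$, where the $p_i$ are primes chosen as follows. The prime $p_1$ exceeds $2C+e$ and the absolute values of the numerators and denominators of the coefficients of $G$. For $j>1$ we require $p_j\equiv1\pmod{p_1\cdots p_{j-1}}$. By Dirichlet's theorem there are infinitely many choices at each step, so these $w$ are Zariski dense.

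For $i\ne j$, the prime $p_i$ divides none of $p_j,\dots,p_j+e-1$. Indeed, these numbers are congruent to $1,\dots,e$ if $i<j$, and they are smaller than $2p_j<p_i$ if $i>j$. Also, $p_i$ is the last factor of $(w_i)_e$ and divides no other factor. Hence, among all $\alpha$ with $|\alpha|\le e$, the prime $p_i$ divides $(w)_\alpha$ only when $u^\alpha=u_i^e$.

Let $x\in\A_w$, and suppose first that $e\le x_i\le w_i-e=p_i-1$ for some $i$. Then $(x_i)_e$ is prime to $p_i$. In \eqref{eq:b} with $s=0$, the term coming from $u_i^e$ has negative $p_i$-adic valuation, while all other terms are $p_i$-integral. So $b_w(x)\ne0$.

Otherwise there is an $s$ such that $\xi=x^s$ lies in $\Delta_s\cap[0,e-1]^n$. Then $b_w(x)$ is the value at $w$ of the rational function
\[
\sum_{\alpha\le\xi}G^s_\alpha\,(\xi)_\alpha/(w)_\alpha .
\]
Since $G$ generates $\Delta_s$ at $s$, some $\alpha\le\xi$ has $G^s_\alpha\ne0$. The functions $1/(w)_\alpha$ are linearly independent, so this rational function is nonzero. The pairs $(s,\xi)$ range over a finite set independent of $w$. It therefore suffices to discard those $w$ that lie on a certain hypersurface.
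\end{proof}

\begin{example}
When $e=1$ one can be explicit. Let $G=c_0+\sum c_iu_i$ have integer coefficients with $c_1\cdots c_n\ne0$, and suppose that the hyperplane $G=0$ is spanned by the vertices of the cube lying on it. Take $\Delta_s=\Delta(1)$ at these vertices, no two of which are adjacent, and $\Delta_s=\Delta(0)$ elsewhere. Then $J_1=\K G$ and $b_w(x)=c_0+\sum c_ix_i/w_i$.

Let the $w_i\ge2$ be pairwise coprime, with $\gcd(c_i,w_i)=1$. Then $b_w(x)=0$ forces $w_i\mid x_i$ for all $i$, so $x$ is one of the vertices that were removed. Hence $P_w$ is smooth and $(|w|-2)$-selfdual. The surface in \cite[\S4.3]{DP17} is the case $G=u_1-u_2$, $w=(3,2)$.
\end{example}

\begin{example}
The polygons of the del Pezzo surface of degree six are rectangles with corners $\Delta(m_0)$ at $(0,0)$ and $\Delta(m_1)$ at $(1,1)$, where $m_0,m_1\ge1$ and $w_1,w_2>e:=\max(m_0,m_1)$. Here $J_{e-1}=0$. The space $J_e$ contains $G=(u_1-u_2)^e$ and is spanned by it when $m_0=m_1$. So the hexagon is higher selfdual if and only if $m_0=m_1$ and each of its lattice points occurs as an exponent in
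\[
f_G=(1-t_1)^{w_1-e}(1-t_2)^{w_2-e}(t_2-t_1)^e.
\]
Up to nonzero factors, the coefficients of $f_G$ are the Wigner $3j$-symbols with three fixed angular momenta. Their zeros are the subject of a long-standing Diophantine problem, see \cite{Pai20}. When the three exponents equal $1$ the central coefficient vanishes, and this gives rise to Togliatti's surface.
\end{example}

\section{Interpolation problems on grids}\label{sec:grids}

Theorem~\ref{th:box} imposes conditions only at the vertices of a cube. In Proposition~\ref{prop:grid} we remove this restriction, at the price of raising the dimension. We begin with an operation on corners.

Let $d\ge2$. Given a partition of $\{1,\dots,n\}$ into nonempty blocks $B_1,\dots,B_d$, define $\sigma\colon\R^n\to\R^d$ by $\sigma(x)_i=\sum_{j\in B_i}x_j$. For a corner $\Delta\subset\R^d$, put
\[
\sigma^*\Delta=\{x\in\R^n_{\ge0}:\sigma(x)\in\Delta\}.
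\]
For instance, $\sigma^*\Delta(m)=\Delta(m)$.

\begin{lemma}\label{lem:split}
If $\Delta$ is a smooth corner, then $\sigma^*\Delta$ is a smooth corner having a copy of $\Delta$ as a face.
\end{lemma}

\begin{proof}
By induction it is enough to split the first coordinate in two. In suitable lattice coordinates, $\sigma^*\Delta$ is then the wedge $\{(x,z):x\in\Delta,\ 0\le z\le x_1\}$. Its faces $z=0$ and $z=x_1$ are copies of $\Delta$. They contain all the vertices and are exchanged by a lattice symmetry.

Let $v$ be a vertex of $\Delta$. Its tangent cone is $\{\ell_1\ge0,\dots,\ell_d\ge0\}$ for a basis $\ell_1,\dots,\ell_d$ of the dual lattice. If $v_1>0$, the tangent cone at $(v,0)$ is given by the basis $\ell_1,\dots,\ell_d,z$. If $v_1=0$, we may assume $\ell_1=x_1$, because $x_1=0$ defines a facet of $\Delta$. The tangent cone is then given by the basis $x_1-z,\ell_2,\dots,\ell_d,z$. The remaining properties of a corner are clear.
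\end{proof}

A \emph{grid} is a set $\Gamma=\Z^d\cap\prod_i[-R_i,R_i]$ with positive integers $R_i$. Suppose that a smooth corner $\Delta_\gamma\subset\R^d$ is given for each $\gamma\in\Gamma$, with $\Delta_0=\Delta(e)$ and $e\ge1$. Let
\[
I=\{F\in\K[y_1,\dots,y_d]\text{ homogeneous of degree }e:\ \supp_\gamma F\subset\Delta_\gamma\text{ for all }\gamma\in\Gamma\}.
\]
Take blocks $B_i$ of size $2R_i$, so that $n=2\sum R_i$. The affine map
\begin{equation}\label{eq:pi}
\pi(u)=\sigma(u)-(R_1,\dots,R_d)
\end{equation}
sends $\{0,1\}^n$ onto $\Gamma$. We assign to the vertex $s$ the smooth corner $\Delta_s=\sigma^*\Delta_{\pi(s)}$.

\begin{prop}\label{prop:grid}
With these corners, $J_{e-1}=0$ and $J_e=\{F\circ\pi:F\in I\}$. If $I$ is spanned by a form $F$ with rational coefficients that generates $\Delta_\gamma$ at every $\gamma\in\Gamma$, then $G=F\circ\pi$ satisfies the hypotheses of Theorem~\ref{th:box}.
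\end{prop}

\begin{proof}
Let $G\in J_e$ and let $s$ be a vertex with $\pi(s)=0$. Then $G$ has multiplicity at least $e$ at $s$, so it is a form of degree $e$ in $u-s$. This shows that $J_{e-1}=0$. Subtracting Euler's identities for two such vertices $s,s'$, we find that the derivative of $G$ in the direction $s-s'$ is zero. These vertices are the $0/1$ vectors with exactly $R_i$ ones in each block $B_i$, and their differences span the kernel of $\sigma$. Hence $G=F\circ\pi$ for a form $F$ of degree $e$.

For any form $F$ and any vertex $s$, the multinomial theorem gives
\[
\supp_s(F\circ\pi)=\{\alpha\in\N^n:\sigma(\alpha)\in\supp_{\pi(s)}F\}.
\]
So $F\circ\pi\in J_e$ if and only if $F\in I$. If $\alpha\in\N^n$, $\beta\in\N^d$ and $\beta\le\sigma(\alpha)$, then $\beta=\sigma(\alpha')$ for some $\alpha'\le\alpha$ in $\N^n$. It follows that $F\circ\pi$ generates $\Delta_s$ at $s$ whenever $F$ generates $\Delta_{\pi(s)}$ at $\pi(s)$. Lastly, a form generating $\Delta(e)$ at $0$ contains each $y_i^e$, and then $F\circ\pi$ contains each $u_j^e$.
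\end{proof}

\begin{example}\label{ex:fat}
Let $q_1,\dots,q_r\in\pr{d-1}(\Q)$ be distinct points, and choose a grid that contains a vector representing each of them. Given $e\ge1$ and $m_1,\dots,m_r\in\N$, put $\Delta_0=\Delta(e)$, put $\Delta_\gamma=\Delta(m_i)$ if $[\gamma]=q_i$, and put $\Delta_\gamma=\Delta(0)$ otherwise. Then $I$ is the space of forms of degree $e$ with multiplicity at least $m_i$ at $q_i$. By Lemma~\ref{lem:dict}, every linear system defined by rational fat points is thus realized as a space $V_{|w|-e}(\A_w)$ on a blow-up of $(\pr{1})^n$ at torus fixed points.
\end{example}

\begin{remark}
Blow-ups of projective space have been related to toric geometry before, in the study of Cox rings. Gonz\'alez, Hering, Payne and S\"u{\ss} \cite{GHPS12} use toric vector bundles for this purpose. Castravet and Tevelev \cite{CT15} compare $\overline M_{0,n}$ with toric varieties blown up at $\mathbf 1$. For selfduality one also has to control each coefficient of a section, which is what Theorem~\ref{th:box} provides.
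\end{remark}

\section{Faces of higher selfdual polytopes}\label{sec:faces}

In this section we prove our first main result.

\begin{thm}\label{th:face}
Let $Q$ be a smooth lattice polytope. For infinitely many $k$ there is a smooth $k$-selfdual polytope $P$ with a face lattice equivalent to $Q$. These polytopes can be chosen with a common normal fan.
\end{thm}

In other words, every smooth toric variety embedded by a complete linear system is the intersection of a smooth, completely embedded, higher selfdual toric variety with a coordinate subspace. No dilation of $Q$ is needed. We may assume $\dim Q\ge1$, and we put $m=\dim Q+1$.

\begin{lemma}\label{lem:facet}
There is a smooth corner $\Delta\subset\R^m$ with a facet lattice equivalent to $Q$.
\end{lemma}

\begin{proof}
Let $K\subset\R^m$ be the cone over $Q\times\{1\}$. Since $Q$ is smooth, all proper faces of the dual cone $K^\vee$ are unimodular. The interior of $K$ contains a lattice basis: extend a primitive interior vector to a basis, and add large multiples of it to the other basis vectors. We use this basis for coordinates. The inner facet normals of $K$ are then strictly positive vectors.

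Choose $c\in\Z^m_{>0}$ general, so that the affine spans of the faces of $c+K$ meet the coordinate subspaces transversally or not at all. Consider the rational polyhedron
\[
\Delta'=(c+K)\cap\R^m_{\ge0}.
\]
It has $c$ as a vertex, with normal cone $K^\vee$. By transversality, all its other normal cones are simplicial.

Apply the usual toric resolution \cite[\S2.6]{Ful93} to these other cones. Each step is a star subdivision at a vector in the relative interior of a non-unimodular simplicial cone different from $K^\vee$. Such a cone is not a face of $K^\vee$, so $K^\vee$ is never subdivided. Such a cone is also not spanned by coordinate vectors, so the new ray is strictly positive. On the polyhedron, each step is realized by a sufficiently shallow rational cut along a face.

After a dilation we obtain a corner whose edges have lattice length at least two, and which is smooth except possibly at one vertex with tangent cone $K$. Cut off this vertex by the hyperplane containing $Q\times\{1\}$. The new facet is a copy of $Q$. At a new vertex $(v,1)$, the primitive edge vectors are $(v,1)$ and those of $Q$ at $v$. They form a lattice basis.
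\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:face}]
We construct a form $F$ in variables $y_0,\dots,y_m$ to which Proposition~\ref{prop:grid} applies. It must have enough zeros on a grid to be determined by them, and it must behave generically at all of its zeros on that grid.

Let $\Delta$ be as in Lemma~\ref{lem:facet}, and let
\[
\widetilde\Delta=\{\beta\in\R^{m+1}_{\ge0}:(\beta_0+\beta_1,\beta_2,\dots,\beta_m)\in\Delta\}.
\]
By Lemma~\ref{lem:split}, this is a smooth corner with $Q$ as a face. Choose $e\ge2$ with $\Delta(e-1)\subset\Delta$, and put $q=(1,1,0,\dots,0)$. The forms
\[
\varphi_\alpha=y_0^{e-|\alpha|}(y_1-y_0)^{\alpha_1}y_2^{\alpha_2}\cdots y_m^{\alpha_m},\qquad\alpha\in\N^m,\ |\alpha|\le e,
\]
are a basis of the forms of degree $e$. Let $W$ be the span of those with $\alpha\in\Delta$.

\smallskip\noindent\emph{Step 1: the corner along $\K q$.}
We have $\varphi_\alpha(1,1+\eta_1,\eta_2,\dots,\eta_m)=\eta^\alpha$. So any form of degree $e$ with $\supp_qF\subset\widetilde\Delta$ belongs to $W$.

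Conversely, suppose all coordinates of $F\in W$ in the basis $\{\varphi_\alpha\}_{\alpha\in\Delta}$ are nonzero. Then $F$ generates $\widetilde\Delta$ at $\lambda q$ for every $\lambda\ne0$. Indeed, each monomial $\eta^\beta$ of
\[
\varphi_\alpha(\lambda q+\eta)=(\lambda+\eta_0)^{e-|\alpha|}(\eta_1-\eta_0)^{\alpha_1}\eta_2^{\alpha_2}\cdots\eta_m^{\alpha_m}
\]
satisfies $(\beta_0+\beta_1,\beta_2,\dots,\beta_m)\ge\alpha$, and every $\beta$ giving equality occurs. If $\alpha$ is minimal in $\Delta\cap\Z^m$, then $|\alpha|<e$ and these $\beta$ occur in no other basis element of $W$. Every lattice point of $\widetilde\Delta$ lies above such a $\beta$.

\smallskip\noindent\emph{Step 2: genericity along finitely many lines.}
Let $\Gamma'=\Z^m\cap[-e,e]^m$. For $\gamma=(\gamma_0,\dots,\gamma_{m-1})\in\Gamma'$ consider the affine line $L_\gamma=\{(\gamma,\tau):\tau\in\K\}$. We claim that the following hold for all $F$ in a dense open cone $U\subset W$:
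\begin{itemize}
\item[(a)] $F$ contains all monomials of degree $e$, and its coordinates in the basis $\{\varphi_\alpha\}_{\alpha\in\Delta}$ are nonzero.
\item[(b)] At each zero of $F$ in $\bigcup_\gamma L_\gamma\setminus\K q$, all first partial derivatives of $F$ are nonzero.
\end{itemize}
The space $W$ contains $\ell^{e-1}\ell'$ for all linear forms $\ell,\ell'$ with $\ell(q)=0$. In particular it contains $(-y_0+y_1+\dots+y_m)^e$, so (a) holds generically.

A form satisfying (a) has no zero on a coordinate axis except the origin. Let $y$ be a point lying neither on $\K q$ nor on an axis, and fix $i$. Choose $\ell$ with $\ell(q)=0\ne\ell(y)$, and $\ell'$ with $\ell'(y)=0\ne\partial_i\ell'$. The forms $\ell^e$ and $\ell^{e-1}\ell'$ show that $F(y)=0$ and $\partial_iF(y)=0$ are independent conditions on $W$. As $y$ moves on finitely many lines, these subspaces of codimension two sweep out a set of codimension at least one. This proves the claim.

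\smallskip\noindent\emph{Step 3: a member of $U$ determined by integer zeros.}
Fix $F_0\in U$, and let $Z$ be its set of zeros on the lines $L_\gamma$ with $\gamma_0\ne\gamma_1$. These lines miss $\K q$. By (a) and (b), each of them contains $e$ distinct points of $Z$.

Suppose $F\in W$ vanishes on $Z$. Subtract a multiple of $F_0$ to get a form $F'$ of degree less than $e$ in $y_m$. Then $F'$ vanishes on each of these lines, so $(y_0-y_1)F'$ vanishes on $\Gamma'\times\K$. Its degree is at most $e+1$, while $\Gamma'$ has $2e+1$ points on each side. Hence $F'=0$.

We can therefore select $h=\dim W-1$ points $(\gamma^j,\tau_j)\in Z$ that impose independent conditions on $W$. Keep the $\gamma^j$ fixed and let $(\tau_1,\dots,\tau_h)$ vary. By Cramer's rule, on a nonempty Zariski open subset of $\K^h$ the conditions remain independent and their solution remains in $U$. This subset contains a rational point. Let $F$ be the corresponding solution, scaled to have rational coefficients.

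Rescaling $y_m$ preserves $W$, (a) and (b). So we may assume that all the $\tau_j$ are integers. Then $F$ satisfies (a) and (b), and up to a scalar it is the only member of $W$ vanishing at the integer points $(\gamma^j,\tau_j)$.

\smallskip\noindent\emph{Step 4: the grid.}
Let $\Gamma=\Gamma'\times(\Z\cap[-R,R])$, with $R\ge1$ so large that $\Gamma$ contains these points. For $\gamma\in\Gamma$ put
\[
\Delta_\gamma=\begin{cases}
\Delta(e)&\text{if }\gamma=0,\\
\widetilde\Delta&\text{if }\gamma\in\K q\setminus\{0\},\\
\Delta(1)&\text{if }\gamma\notin\K q\text{ and }F(\gamma)=0,\\
\Delta(0)&\text{otherwise.}
\end{cases}
\]
By (a), (b) and Step~1, $F$ generates $\Delta_\gamma$ at every $\gamma$. A form in $I$ lies in $W$ by Step~1, since $q\in\Gamma$, and it vanishes at the points $(\gamma^j,\tau_j)$. Thus $I=\K F$.

Proposition~\ref{prop:grid} and Theorem~\ref{th:box} now give smooth $(|w|-e-1)$-selfdual polytopes $P_w$ for infinitely many large $w$. They share a normal fan. If $\pi(s)=q$, then $Q$ is a bounded face of $\Delta_s=\sigma^*\widetilde\Delta$, and hence a face of $P_w$.
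\end{proof}

\begin{remark}
Any property of lattice polytopes that passes to faces, and holds for all smooth higher selfdual polytopes, must hold for all smooth polytopes. For example, Oda's question whether smooth polytopes give projectively normal embeddings (see \cite{Betal15}) is equivalent to its restriction to higher selfdual ones.
\end{remark}

\section{Higher selfdual polarizations of a fixed variety}\label{sec:fixed}

We now fix the variety and let the embedding vary. For a smooth projective toric variety $X$, let
\[
\Sd(X)\subset\Pic(X)\oplus\Z
\]
be the set of pairs $(L,k)$ such that $L$ is ample, $k\ge1$, and the embedding given by $|L|$ is $k$-selfdual. By \cite[Theorem~3.4]{DP17}, membership of a single pair can be tested by linear algebra. Our second main result concerns the structure of the whole set. By a \emph{coset} we mean a translate of a subgroup, specified by a point and generators.

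\begin{thm}\label{th:undec}
There is a blow-up $X_0$ of some $(\pr{1})^n$ at torus fixed points with the following property. For every nonempty recursively enumerable set $\mathcal R\subset\Z$ there are a power $X$ of $X_0$, a coset $\Lambda\subset\Pic(X)\oplus\Z$, and an affine map $\phi\colon\Lambda\to\Z$ such that
\[
\phi(\Lambda\cap\Sd(X))=\mathcal R.
\]
In particular, there is a smooth projective toric variety $X$ for which no algorithm decides whether a given coset meets $\Sd(X)$.
\end{thm}

The idea is to make selfduality on $X_0$ enforce a quadratic equation. We apply Example~\ref{ex:fat} to nine points in the plane, whose blow-up carries infinitely many exceptional curves \cite{Nag60}. The difficulty is that a single grid has to serve for infinitely many of these curves.

\subsection{Sections of a pencil of cubics}

Reducible cubics have codimension two among all plane cubics. So the pencil through eight general rational points has only irreducible members, and it has nine distinct base points $q_1,\dots,q_9$, all rational. Blowing them up gives an elliptic surface $S\to\pr{1}$ over $\Q$. The exceptional curves $E_1,\dots,E_9$ are sections. If $H$ is the class of a line, the fibers $S_t$ have class $\Phi=3H-\sum E_i=-K_S$.

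Take $E_9$ as zero section, and let $C_\nu$ be the $\nu$-th multiple of $E_8$ in the group law. For $\nu,h\in\Z$ put
\[
D(\nu,h)=\nu E_8+(1-\nu)E_9+h\Phi=3hH-\sum m_iE_i,
\]
so that
\begin{equation}\label{eq:m}
m_1=\dots=m_7=h,\qquad m_8=h-\nu,\qquad m_9=h+\nu-1.
\end{equation}

\begin{lemma}\label{lem:parabola}
The class of $C_\nu$ is $D(\nu,\nu(\nu-1))$. The space $H^0(S,D(\nu,h))$ has dimension one if and only if $h=\nu(\nu-1)$.
\end{lemma}

\begin{proof}
On the generic fiber, $C_\nu$ is linearly equivalent to $\nu E_8+(1-\nu)E_9$. As all fibers are irreducible, $C_\nu\sim D(\nu,h)$ for some $h$. Adjunction gives $-1=C_\nu^2=-\nu^2-(1-\nu)^2+2h$, so $h=\nu(\nu-1)$. The curve $C_\nu$ is the only effective divisor in its class. Therefore $C_\nu+j\Phi$ has no nonzero section for $j<0$, while it has at least two independent sections for $j>0$.
\end{proof}

For $\nu\ge3$, let $F_\nu$ be an equation over $\Q$ of the image of $C_\nu$ in $\pr{2}$. Let $T_{\nu,i}$ be the initial form of $F_\nu$ at a rational vector representing $q_i$. It is the ternary form that defines the tangent cone at $q_i$. The degrees of the ten forms $F_\nu,T_{\nu,1},\dots,T_{\nu,9}$ are among
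\begin{equation}\label{eq:degrees}
3\nu(\nu-1),\qquad\nu(\nu-1),\qquad\nu(\nu-2),\qquad\nu^2-1.
\end{equation}

\subsection{A uniform choice of coordinates}

Fix an odd prime $p$. Let $\mathcal O$ be the ring of integers of $\overline\Q_p$, and normalize the valuation by $\ord(p)=1$. In this subsection, neighborhoods are taken in the $p$-adic topology on $\overline\Q_p$-points.

\begin{lemma}\label{lem:free}
There are an integer $\nu_0\ge3$ and a neighborhood $\Omega$ of a point $v\in\pr{2}(\Q)$ such that, as $\nu$ ranges over the positive multiples of $\nu_0$:
\begin{itemize}
\item[(i)] none of the forms $F_\nu$, $T_{\nu,i}$ has a zero in $\Omega$;
\item[(ii)] each point of $\pr{2}(\Q)\setminus\{q_1,\dots,q_9\}$ is a zero of at most one $F_\nu$.
\end{itemize}
\end{lemma}

\begin{proof}
For each $t$ we have $C_\nu(t)=\nu\,C_1(t)$ in the group of smooth points of $S_t$. By Mazur's theorem \cite{Maz77}, a rational torsion point of an elliptic curve over $\Q$ has order at most $12$. Since $C_\nu\cap E_9$ is finite for $\nu\ne0$, and only finitely many fibers are singular, $C_1(t)$ has finite order for only finitely many $t\in\pr{1}(\Q)$. We shall take $\nu_0$ divisible by all these orders.

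A point as in (ii) lies on a fiber $S_t$ with $t$ rational. If $C_1(t)$ has infinite order, the points $C_\nu(t)$ are distinct. Otherwise they all lie on $E_9$. This proves (ii).

A point $v\in\pr{2}$ different from the $q_i$ determines ten points of $S$: the point $a_0=v$, and the points $a_i\in E_i$ given by the directions of the lines $q_iv$. We have $F_\nu(v)=0$ if and only if $a_0\in C_\nu$, and $T_{\nu,i}(v)=0$ if and only if $a_i\in C_\nu$. Let $t_i\in\pr{1}$ be the image of $a_i$. Each $t_i$ is a nonconstant function of $v$. So we can choose $v$ rational such that all the $S_{t_i}$ are smooth and $C_1(t_9)$ has infinite order. Note that $a_0,\dots,a_8\notin E_9$.

Near each $t_i$, put the family in Weierstrass form over $\Q$, with zero section $E_9$. Scale it so that the coefficients lie in $\mathcal O$ for all $t$ close to $t_i$. For $j\ge1$, let $S_t(j)\subset S_t(\overline\Q_p)$ be the set of points congruent to the origin $(0:1:0)$ modulo $p^j$. By the theory of formal groups it is a subgroup, and it is torsion free because $p$ is odd \cite[IV.6.1, VII.2.2]{Sil09}. The congruence that defines it is an open and closed condition.

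Choose $j$ such that $a_i\notin S_{t_i}(j)$ for $0\le i\le8$. The groups $S_{t_i}(\Q_p)$ are compact, so for $\nu_0$ sufficiently divisible we have $C_{\nu_0}(t_i)\in S_{t_i}(j)$ for all $i$. By continuity, $C_{\nu_0}(t)\in S_t(j)$ for $t$ in a neighborhood of $t_i$, and $C_{\nu_0}(t)\ne0$ for $t$ in a neighborhood of $t_9$.

Since $S_t(j)$ is a torsion free group, both statements hold on the same neighborhoods for every positive multiple $\nu$ of $\nu_0$. Thus all these $C_\nu$ avoid fixed neighborhoods of $a_0,\dots,a_8$ in $S$, and a fixed neighborhood of $a_9$ in $E_9$. The $a_i$ depend continuously on $v$, and (i) follows.
\end{proof}

\begin{lemma}\label{lem:coords}
There are coordinates on $\Q^3$ and a set $\G$ of positive integers, of lower density greater than $2/3$, with the following property. If $z\in\G$ and $\nu=\nu_0z$, then each of the forms $F_\nu$, $T_{\nu,i}$ contains all monomials of its degree.
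\end{lemma}

\begin{proof}
Represent $v$ by a rational vector so large $p$-adically that all vectors in $v+\mathcal O^3$ represent points of $\Omega$. Let $T$ be one of our forms, of degree $M$, and put $g(\eta)=T(v+\eta)/T(v)$.

For $\eta\in\mathcal O^3$, the polynomial $\lambda\mapsto g(\lambda\eta)$ has constant term $1$ and no root in $\mathcal O$. Factoring it shows that $g(\eta)$ is a unit. It follows that $g$ has $p$-integral coefficients. Otherwise some $p^jg$ with $j\ge1$ would be integral with nonzero reduction, and this reduction would vanish on all of $\overline{\mathbb F}_p^{\,3}$.

Let $c$ be a positive multiple of $4$, to be chosen below. Take a basis $v_1,v_2,v_3$ of $\Q^3$ inside $v+p^{c+1}\Z^3$. By homogeneity,
\[
\frac{T(y_1v_1+y_2v_2+y_3v_3)}{T(v)}=\sum_{|\beta|\le M}g_\beta\,y^\beta(y_1+y_2+y_3)^{M-|\beta|},
\]
where $g_0=1$ and $\ord(g_\beta)\ge(c+1)|\beta|$. For $|\alpha|=M$, the coefficient of $y^\alpha$ is
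\begin{equation}\label{eq:coef}
\frac{M!}{\alpha!}\Bigl(1+\sum_{\beta\ne0}g_\beta\frac{(\alpha)_\beta}{(M)_{|\beta|}}\Bigr).
\end{equation}

Call $M$ \emph{tame} if $\ord(M-j)\le c(j+1)$ for all $0\le j<M$. Suppose this holds, and let $1\le r\le M$. Let $M-j_0$ be a factor of $(M)_r$ of largest valuation. The other factors satisfy $\ord(M-j)\le\ord(j-j_0)$, and so
\[
\ord((M)_r)\le cr+\ord\bigl(j_0!\,(r-1-j_0)!\bigr)<(c+1)r.
\]
Every term of the sum in \eqref{eq:coef} then has positive valuation, and the coefficient is nonzero.

It remains to count. Let $M(z)$ be one of the four quadratic polynomials obtained from \eqref{eq:degrees} by setting $\nu=\nu_0z$. Let $a$ be its leading coefficient, and assume $c\ge2\ord(a)$. If $\ord(M(z)-j)>c(j+1)$, then one of the two roots $\rho$ of $M-j$ satisfies $\ord(z-\rho)\ge c(j+1)/4$. For given $j$, this confines $z$ to at most two residue classes modulo $p^{c(j+1)/4}$.

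If $z\le Z$ and $0\le j<M(z)$, the same inequality forces $p^{c(j+1)}\le M(z)$, so only $O(\log Z)$ values of $j$ occur. The number of $z\le Z$ with $M(z)$ not tame is therefore at most
\[
\frac{2Z}{p^{c/4}-1}+O(\log Z).
\]
Take $c$ so large that also $8/(p^{c/4}-1)<1/3$, and let $\G$ be the set of $z$ for which all four degrees are tame.
\end{proof}

\subsection{Diophantine sets and selfdual embeddings}

In the coordinates of Lemma~\ref{lem:coords}, fix a grid $\Gamma\subset\Z^3$ that contains representatives of $q_1,\dots,q_9$. By Lemma~\ref{lem:free}\,(ii), after deleting finitely many elements of $\G$ we may assume the following: for $z\in\G$, the only zeros of $F_{\nu_0z}$ in $\Gamma$ are the origin and the representatives of the $q_i$.

Let $\pi\colon\{0,1\}^n\to\Gamma$ be as in \eqref{eq:pi}, and identify $\{0,1\}^n$ with the set of torus fixed points of $(\pr{1})^n$. Define $X_0$ as the blow-up at those $s$ for which $\pi(s)$ is zero or represents some $q_i$. Denote the exceptional divisors by $D_s$. For $(z,h,w)\in\Z\times\Z\times\Z^n$, consider the class
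\[
L(z,h,w)=\mathcal O_{(\pr{1})^n}(w)-3h\sum_{\pi(s)=0}D_s-\sum_{i=1}^9m_i\sum_{[\pi(s)]=q_i}D_s\ \in\ \Pic(X_0),
\]
where the $m_i$ are given by \eqref{eq:m} with $\nu=\nu_0z$. The map $(z,h,w)\mapsto L(z,h,w)$ is affine and injective.

\begin{prop}\label{prop:square}
Write $\nu=\nu_0z$.
\begin{itemize}
\item[(i)] Suppose $L(z,h,w)$ is ample, and let $\A$ be the set of lattice points of its polytope. Then $V_{|w|-3h+1}(\A)=0$, and $V_{|w|-3h}(\A)$ has dimension one if and only if $h=\nu(\nu-1)$. Moreover, $\A$ contains three collinear points in each coordinate direction.
\item[(ii)] If $z\in\G$ and $h=\nu(\nu-1)$, there is a $w$ such that $L(z,h,w)$ is ample and $V_{|w|-3h}(\A)$ is spanned by a polynomial with support $\A$.
\end{itemize}
\end{prop}

\begin{proof}
An ample class has positive degree on the invariant curves. So in (i) the numbers $3h,m_1,\dots,m_9$ are positive, and every $w_j$ exceeds their maximum $\mu$. The polytope is the truncated box $P_w$ of Example~\ref{ex:fat}, with $e=3h$. Lemma~\ref{lem:dict} and Proposition~\ref{prop:grid} give
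\[
V_{|w|-3h+1}(\A)=0,\qquad V_{|w|-3h}(\A)\cong H^0(S,D(\nu,h)),
\]
and Lemma~\ref{lem:parabola} applies.

For the last claim of (i), fix $i$ and take a point $x$ of the box with $x_j=\lfloor w_j/2\rfloor$ for all $j\ne i$. Then $|x^s|\ge(n-1)\mu/2\ge\mu$ for every $s$. So $\A$ contains all $w_i+1\ge3$ lattice points of this kind.

In (ii), the space $I$ is spanned by $F_\nu$, by Lemma~\ref{lem:parabola}. By Lemma~\ref{lem:coords}, $F_\nu$ generates $\Delta(3h)$ at the origin and $\Delta(m_i)$ at each representative of $q_i$. It is nonzero at the other points of $\Gamma$. Proposition~\ref{prop:grid} and Theorem~\ref{th:box} now give a large $w$ with the required property. The normal fan of $P_w$ is the fan of $X_0$, so the class is ample.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:undec}]
By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat93}, $\mathcal R$ is the projection to one coordinate of the set of integer solutions of a polynomial equation. As usual, we introduce new variables and use the identity $2ab=(a+b)^2-a^2-b^2$ to replace products by squares. This yields a system $\Sigma$ of linear equations over $\Z$, not necessarily homogeneous, in variables $\xi_1,\dots,\xi_r,\eta_1,\dots,\eta_r$, such that
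\[
\mathcal R=\{\xi_1:(\xi,\eta)\in\Z^{2r}\text{ solves }\Sigma\text{ and }\eta_l=\xi_l^2\text{ for all }l\}.
\]

Let $X=X_0^{3r}$, with factors indexed by $1\le l\le r$ and $j=0,1,2$. Let $\Lambda$ consist of the pairs $(L,k)$ for which $L$ is the exterior product of classes $L(z_{lj},h_{lj},w_{lj})$, the order is given by
\[
k+1=\sum_{l,j}\bigl(|w_{lj}|-3h_{lj}\bigr),
\]
and some integer solution $(\xi,\eta)$ of $\Sigma$ satisfies
\begin{equation}\label{eq:diff}
z_{l1}-z_{l0}=z_{l2}-z_{l1}=\xi_l,\qquad h_{l0}-2h_{l1}+h_{l2}=2\nu_0^2\,\eta_l\qquad(1\le l\le r).
\end{equation}
All these conditions are linear, so $\Lambda$ is a coset provided it is nonempty, which we check below. Put $\phi=z_{11}-z_{10}$.

Suppose $(L,k)\in\Lambda\cap\Sd(X)$. Each factor of $L$ is ample, and the configuration of $L$ is the product $\A=\prod\A_{lj}$. By Proposition~\ref{prop:square}\,(i), every nonconstant affine function takes at least three values on $\A$. So Proposition~\ref{prop:DP} gives $\dim V_{k+1}(\A)=1$. On the other hand, Lemma~\ref{lem:product} gives
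\begin{equation}\label{eq:tensor}
V_{k+1}(\A)=\bigotimes_{l,j}V_{|w_{lj}|-3h_{lj}}(\A_{lj}).
\end{equation}
Every factor thus has dimension one, and $h_{lj}=\nu_0z_{lj}(\nu_0z_{lj}-1)$. Substituting in \eqref{eq:diff} yields $\eta_l=\xi_l^2$. Hence $\phi(L,k)=\xi_1\in\mathcal R$.

Conversely, let $(\xi,\eta)$ solve $\Sigma$ with $\eta_l=\xi_l^2$. Since $\G$ has lower density greater than $2/3$, any three translates of $\G$ meet. So for each $l$ there is a progression $z_{l0},z_{l1},z_{l2}$ in $\G$ with difference $\xi_l$. Put $h_{lj}=\nu_0z_{lj}(\nu_0z_{lj}-1)$, and choose $w_{lj}$ by Proposition~\ref{prop:square}\,(ii). This gives a pair $(L,k)\in\Lambda$ with $L$ ample and $\phi(L,k)=\xi_1$. By \eqref{eq:tensor}, $V_{k+1}(\A)$ is spanned by a polynomial with support $\A$. So $(L,k)\in\Sd(X)$ by Proposition~\ref{prop:DP}.

For the final assertion, fix a set $\mathcal R$ that is recursively enumerable but not recursive, together with the corresponding $X$, $\Lambda$ and $\phi$. Given $a\in\Z$, one can compute the coset $\phi^{-1}(a)$ or find that it is empty. It meets $\Sd(X)$ exactly when $a\in\mathcal R$.
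\end{proof}

\end{document}
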